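\documentclass[a4paper,10pt]{amsart}

\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\phi}{\varphi}
\newcommand{\dV}{\,\mathrm{dV}}
\newcommand{\dA}{\,\mathrm{dA}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Pt}{{}^{t}\!P}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}
\newcommand{\Coo}{C^\infty}
\newcommand{\Cooc}{C_c^\infty}
\newcommand{\Coosc}{C_{sc}^\infty}
\newcommand{\Coopc}{C_{pc}^\infty}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\title[Symmetric hyperbolic systems are Green hyperbolic]{A short proof that symmetric hyperbolic systems are Green hyperbolic}
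\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Globally hyperbolic Lorentzian manifolds, symmetric hyperbolic system, Cauchy problem, finite propagation speed, Green's operators}
\subjclass[2020]{58J45, 35L45}

\begin{document}

\begin{abstract}
A symmetric hyperbolic system on a globally hyperbolic spacetime has a well-posed Cauchy problem, propagates no faster than light, and is Green hyperbolic.
We give a short proof of this theorem of B\"ar which assumes no result on hyperbolic equations.
Uniqueness follows from one application of the divergence theorem with a smooth weight.
For existence we embed the spacetime into the product of a line and a flat torus, solve there by Fourier series, and restrict.
\end{abstract}

\maketitle

\section*{Introduction}

Symmetric hyperbolic systems, introduced by Friedrichs \cite{F54}, are first-order equations which include the Dirac and Maxwell equations.
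B\"ar \cite[Sec.~5]{B15} proved that on a globally hyperbolic spacetime their Cauchy problem is well posed for arbitrary smooth data and that their solutions propagate at most with the speed of light.
He concluded that they are Green hyperbolic, that is, they and their duals have advanced and retarded Green's operators.
This is the property on which the quantization in \cite{BG12} is based.

Our purpose is to give a simpler proof of these statements in their full generality.
In \cite{B15} the energy is integrated over a causal past, which requires Stokes' theorem for Lipschitz boundaries and an analysis of the light cone.
Local solutions are imported from PDE theory, patched together across charts, continued up to a maximal time, and finally freed from support conditions.
Friedrich and Rendall \cite[Sec.~3]{FR00} likewise transplant chart after chart to a torus and patch.
The notes \cite{B16} first treat compact Cauchy hypersurfaces and then reduce to that case.
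Another route constructs weak solutions by duality and proves their regularity afterwards, see \cite[Ch.~13]{FKT} and \cite{GM22}, where timelike boundaries are also allowed.
The proof below needs no light cone analysis, no patching across charts, no continuation in time and no weak solutions.
Its only input beyond textbook material is the existence of Cauchy temporal functions \cite{BS05,BS06}, a purely geometric result on which \cite{B15} relies as well.

In the first section we approximate the characteristic function of the past of a point by smooth functions which do not increase towards the future.
They will take over the role of the light cone.
Cutting off a temporal function of a subregion is a device from \cite[Sec.~5]{BS06}.
Related uses of auxiliary Cauchy hypersurfaces occur in \cite[Lem.~1.2]{B15} and, for an energy estimate, in \cite[App.~B]{SS18}.

In the second section we solve systems on a flat torus.
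This is the classical Galerkin argument, compare \cite[Ch.~16]{T11} for a version with mollifiers.
We include it so that no analysis is left to the literature.

The third section contains the main results, Corollary~\ref{cor:speed} and Theorems~\ref{thm:cauchy} and~\ref{thm:green}.
The key observation is formula~\eqref{eq:restrict}.
If the spacetime is embedded into $\R\times\T^N$ with time as the first coordinate, then on any compact region the system is the restriction of a flat one, whatever the topology of the region and of the bundle.
Solving an equation in an ambient space is a familiar idea for stochastic differential equations \cite[Ch.~1]{H02} and in numerical analysis \cite{RM08}, but we have not seen it applied to the present theorem.
We close with a brief proof of the extension theorem for general Green's operators \cite[Thm.~3.8]{B15}.
It is independent of the main results and only streamlines the original argument.

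%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Globally Hyperbolic Manifolds}

Let $M$ be a time oriented Lorentzian manifold which is \emph{globally hyperbolic}.
This means that it contains a \emph{Cauchy hypersurface}, a subset met exactly once by each inextensible timelike curve.
It need not be connected or orientable.

\subsection{Causality}
We write $I^\pm$ and $J^\pm$ for the chronological and the causal future and past, and $p\ll q$ for $p\in I^-(q)$.
A timelike covector is \emph{future-directed} if it is positive on future-directed timelike vectors.
A \emph{Cauchy temporal function} is a smooth surjection $t:M\to\R$ such that $dt$ is future-directed timelike and all levels are Cauchy hypersurfaces.
The following facts will be used; for the first three see \cite{G70} and \cite[Ch.~14]{ON83}.
\begin{enumerate}[(G1)]
\item
The sets $I^\pm(x)$ are open, and $J^\pm(I^\pm(x))=I^\pm(J^\pm(x))=I^\pm(x)$.
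\item
Global hyperbolicity is equivalent to strong causality together with compactness of all diamonds $J^+(p)\cap J^-(q)$.
\item
If $K$ is compact, then $J^\pm(K)$ is closed.
If $\Sigma$ is a Cauchy hypersurface, then $J^\mp(x)\cap J^\pm(\Sigma)$ is compact.
\item
Every globally hyperbolic manifold has a Cauchy temporal function \cite[Thm.~1.1]{BS05}.
Any given smooth spacelike Cauchy hypersurface is the zero level of such a function \cite[Thm.~1.2]{BS06}.
\end{enumerate}

A closed set $S$ is \emph{past compact} if all sets $S\cap J^-(x)$ are compact.
Closed subsets of $J^+(\Sigma)$ are examples.
For past-compact $S$ the set $J^+(S)$ is closed, since in each of the open sets $I^-(x)$, which cover $M$, it coincides with the closed set $J^+(S\cap J^-(x))$.

\subsection{Monotone cutoff functions}

\begin{lem}\label{lem:cutoff}
For each $x\in M$ there are smooth functions $\phi_k:M\to[0,1]$, $k\geq1$, such that
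\begin{enumerate}[(i)]
\item
$\supp\phi_k\subset I^-(x)$, and for each $p\in I^-(x)$ we have $\phi_k(p)=1$ for large $k$;
\item
at every point, $-d\phi_k$ is future-directed timelike or zero.
\end{enumerate}
\end{lem}

\begin{proof}
A future-directed causal curve which ends in $U:=I^-(x)$ lies entirely in $U$.
Hence $U$ is globally hyperbolic by (G2) and has a Cauchy temporal function $h:U\to\R$ by (G4).

We claim that $\{h\leq k\}$ is closed in $M$.
It is closed in $U$, so consider $q\in\partial U$.
If $z\ll q$, then $I^+(z)$ is a neighborhood of $q$ and therefore meets $U$.
Thus $I^-(q)\subset U$.
Take a past-inextensible timelike curve with future endpoint $q$ and delete this endpoint.
The result is an inextensible timelike curve of $U$, so it contains a point $z$ with $h(z)=k+1$.
The neighborhood $I^+(z)$ of $q$ does not meet $\{h\le k\}$, which proves the claim.

Let $\psi:\R\to[0,1]$ be smooth and nonincreasing with $\psi=1$ on $(-\infty,-1]$ and $\psi=0$ on $[0,\infty)$.
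By the claim, $\phi_k:=\psi(h-k)$ extends by zero to a smooth function on $M$ with support in $U$.
It has the required properties.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Systems on a Flat Torus}

Let $\T^N=\R^N/2\pi\Z^N$.
We denote the points of $\R\times\T^N$ by $(t,y)$ and put $\partial_j=\partial/\partial y_j$.

\begin{prop}\label{prop:torus}
Let $L=\sum_{j=1}^NA_j\partial_j+B$, where $A_j$ and $B$ are smooth real $r\times r$-matrix functions on $\R\times\T^N$ and the $A_j$ are symmetric.
For each $F\in\Coo(\R\times\T^N,\R^r)$ there is a $v\in\Coo(\R\times\T^N,\R^r)$ with
\[
\partial_tv+Lv=F,\qquad v(0,\cdot)=0 .
\]
\end{prop}

\begin{proof}
Put $(v,w)_k:=\sum_{|\alpha|\le k}\int_{\T^N}\la\partial_y^\alpha v,\partial_y^\alpha w\ra\,dy$ and let $\|\cdot\|_k$ be the corresponding norm.
All estimates are meant for $|t|\le T$, with $T$ arbitrary.
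The constants may depend on $L$, $F$, $T$ and the number of derivatives, but on nothing else.

(a)
Up to derivatives of $v$ of order at most $|\alpha|$, the function $\partial_y^\alpha Lv$ equals $\sum_jA_j\partial_jw$ with $w=\partial_y^\alpha v$.
By symmetry, $2\int\la A_j\partial_jw,w\ra\,dy=-\int\la(\partial_jA_j)w,w\ra\,dy$.
Hence
\begin{equation}\label{eq:garding}
|(Lv,v)_k|\le C\|v\|_k^2\qquad\text{for all }v\in\Coo(\T^N,\R^r).
\end{equation}

(b)
Let $\Pi_m$ truncate Fourier series at degree $m$.
It commutes with the $\partial_j$, so it is an orthogonal projection for every $(\cdot,\cdot)_k$.
The linear ordinary differential equation
\begin{equation}\label{eq:galerkin}
\partial_tv_m=\Pi_m(F-Lv_m),\qquad v_m(0)=0,
\end{equation}
in the finite-dimensional range of $\Pi_m$ has a smooth solution on $\R$.
By \eqref{eq:garding},
\[
\Big|\frac{d}{dt}\|v_m\|_k^2\Big|=2\,|(F-Lv_m,v_m)_k|\le C\,(1+\|v_m\|_k^2),
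\]
and therefore $1+\|v_m\|_k^2\le e^{CT}$.
Differentiating \eqref{eq:galerkin} in $t$ gives
\[
\|\partial_t^{\ell+1}v_m\|_k\le C\Big(1+\sum_{i\le\ell}\|\partial_t^iv_m\|_{k+1}\Big).
\]
By induction on $\ell$, each $\|\partial_t^\ell v_m\|_k$ is bounded independently of $m$.

(c)
By Sobolev's inequality and the Arzel\`a--Ascoli theorem, a subsequence of $(v_m)$ converges locally uniformly with all derivatives to a smooth function $v$ with $v(0,\cdot)=0$.
Each Fourier coefficient of $\partial_tv_m+Lv_m-F$ vanishes for large $m$.
Thus $\partial_tv+Lv=F$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Symmetric Hyperbolic Systems}

\subsection{Definition and normalization}\label{sec:norm}
Let $E\to M$ be a real or complex vector bundle with a nondegenerate symmetric or Hermitian fiber metric $\la\cdot,\cdot\ra$, which may be indefinite.
The principal symbol $\sigma$ of a linear first-order operator $P:\Coo(M,E)\to\Coo(M,E)$ is given by the Leibniz rule $P(\chi u)=\chi Pu+\sigma(d\chi)u$ for real functions $\chi$.

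\begin{dfn}[{\cite[Def.~5.1]{B15}}]
We call $P$ a \emph{symmetric hyperbolic system} if the form $\la\sigma(\xi)\cdot,\cdot\ra$ is symmetric (respectively Hermitian) for all covectors $\xi$ and positive definite for all future-directed timelike $\xi$.
\end{dfn}

Fix such a system and a smooth spacelike Cauchy hypersurface $\Sigma$.
We study the Cauchy problem
\begin{equation}\label{eq:cauchy}
Pu=f,\qquad u|_\Sigma=u_0 .
\end{equation}
By (G4) there is a Cauchy temporal function $t$ with $\Sigma=\{t=0\}$, and then $J^\pm(\Sigma)=\{\pm t\ge0\}$.

A complex bundle can be viewed as a real one, equipped with the real part of the metric.
As in \cite{GM22}, we may also replace $P$, $f$ and the metric by $\sigma(dt)^{-1}P$, $\sigma(dt)^{-1}f$ and $\la\sigma(dt)\cdot,\cdot\ra$.
This changes neither the forms $\la\sigma(\xi)\cdot,\cdot\ra$ nor the solutions of \eqref{eq:cauchy} nor any support.
Up to the end of Section~\ref{sec:wellposed} we therefore assume that
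\[
E\text{ is real},\qquad\la\cdot,\cdot\ra\text{ is positive definite},\qquad\sigma(dt)=\id .
\]
All assumptions persist if we reverse the time orientation and replace $(P,t)$ by $(-P,-t)$.
So each statement below has a time-reversed counterpart.

\subsection{Uniqueness and finite propagation speed}

\begin{lem}\label{lem:vanish}
Let $x\in M$ and $u\in\Coo(M,E)$.
If $Pu=0$ on $I^-(x)\cap J^+(\Sigma)$ and $u=0$ on $I^-(x)\cap\Sigma$, then $u=0$ on $I^-(x)\cap J^+(\Sigma)$.
\end{lem}

\begin{proof}
Define a vector field $X$ by $\xi(X)=\la\sigma(\xi)u,u\ra$ for $\xi\in T^*M$.
In local coordinates and an orthonormal frame of $E$, write the volume density as $\dV=\rho\,dx$ and $P=\sum_ja^j\partial_j+b$ with symmetric matrices $a^j$.
Then $X^j=\la a^ju,u\ra$ and
\[
\dive X=\rho^{-1}\sum_j\partial_j(\rho X^j)
=2\la Pu,u\ra+\Big\la\Big(\rho^{-1}\sum_j\partial_j(\rho a^j)-2b\Big)u,u\Big\ra .
\]
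Hence $\dive X\le|Pu|^2+C|u|^2$ on the compact set $J^-(x)\cap J^+(\Sigma)$, with $C\geq0$ independent of $u$.
Put $w:=\phi_ke^{-(C+1)t}$ with $\phi_k$ as in Lemma~\ref{lem:cutoff}.
Since $dt(X)=|u|^2$ and $d\phi_k(X)=\la\sigma(d\phi_k)u,u\ra\le0$, we obtain
\begin{equation}\label{eq:weighted}
\dive(wX)=w\dive X+dw(X)\le w\,(|Pu|^2-|u|^2)\qquad\text{on }J^+(\Sigma).
\end{equation}
Now $J^+(\Sigma)$ is a manifold with smooth boundary $\Sigma$.
On it, $wX$ has compact support and vanishes along the boundary, and $w|Pu|^2=0$.
The divergence theorem gives $\int_{J^+(\Sigma)}w|u|^2\dV\le0$.
Thus $\phi_ku=0$ on $J^+(\Sigma)$ for all $k$.
\end{proof}

\begin{cor}[Finite propagation speed]\label{cor:speed}
Let $u\in\Coo(M,E)$ solve \eqref{eq:cauchy} and put $S_\pm:=(\supp f\cap J^\pm(\Sigma))\cup\supp u_0$.
Then
\[
\supp u\cap J^\pm(\Sigma)\subset J^\pm(S_\pm).
\]
In particular, \eqref{eq:cauchy} has at most one smooth solution.
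\end{cor}

\begin{proof}
Since $S_+$ is past compact, $J^+(S_+)$ is closed.
Given $p\in J^+(\Sigma)\setminus J^+(S_+)$, we can therefore choose $x\gg p$ outside $J^+(S_+)$.
Then $I^-(x)$ misses $S_+$, and $u(p)=0$ by Lemma~\ref{lem:vanish}.
Together with the time-reversed statement this shows that $\supp u$ lies in the closed set $J^+(S_+)\cup J^-(S_-)$.
Finally, $J^\mp(S_\mp)\cap J^\pm(\Sigma)=S_\mp\cap\Sigma\subset S_\pm$ because $t$ is strictly monotone along causal curves.
\end{proof}

\begin{rem}
Although we do not need it, the energy estimate \cite[Thm.~5.3]{B15} also follows from \eqref{eq:weighted}, which holds for every $u$.
Let $\nu$ be the future-directed unit conormal of the levels of $t$ and let $\mathcal{E}(s)$ be the integral of $\la\sigma(\nu)u,u\ra$ over $J^-(x)\cap\{t=s\}$.
Use \eqref{eq:weighted} for a point $x'\gg x$, integrate over $\{0\le t\le s\}$ and let $k\to\infty$.
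Then let $x'$ descend to $x$ along a timelike curve, keeping $C$ fixed.
The sets $I^-(x')$ decrease to $J^-(x)$, and dominated convergence yields
\[
\mathcal{E}(s)\le e^{(C+1)s}\Big(\mathcal{E}(0)+\int_{J^-(x)\cap\{0\le t\le s\}}|Pu|^2\dV\Big).
\]
\end{rem}

\subsection{Existence on compact regions}

\begin{prop}\label{prop:compact}
Let $f\in\Coo(M,E)$ and let $K\subset M$ be compact.
Then there is a $u\in\Coo(M,E)$ with $u|_\Sigma=0$ and $Pu=f$ on $K$.
\end{prop}

\begin{proof}
(a)
By Whitney's theorem $M$ embeds into some $\R^N$, hence into an open cube, hence into $\T^N$.
Adding $t$ as the first coordinate, we regard $M$ as a submanifold of $\R\times\T^N$.
Then $\Sigma\subset\{0\}\times\T^N$.
We also regard $E$ as a subbundle of a trivial bundle $M\times\R^r$, with the induced metric.
(Choose $E'$ with $E\oplus E'$ trivial, give it a metric, and orthonormalize a global frame of the sum.)
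Let $\pi$ be the orthogonal projection onto $E$ and let $e_1,\dots,e_r$ be the standard basis of $\R^r$.
Define $r\times r$-matrix functions on $M$ by
\[
A_j:=\sigma(dy_j)\,\pi,\qquad Be_a:=P(\pi e_a).
\]
The $A_j$ are symmetric, and $\pi A_j=A_j$, $\pi B=B$.

Let $v=\sum_av_ae_a$ be a smooth function on $\R\times\T^N$.
Apply the Leibniz rule to $\pi v|_M=\sum_av_a|_M\,\pi e_a$ and insert $dv_a=\partial_tv_a\,dt+\sum_j\partial_jv_a\,dy_j$.
Since $\sigma(dt)=\id$, we find
\begin{equation}\label{eq:restrict}
P(\pi v|_M)=\pi\Big(\partial_tv+\sum_{j=1}^NA_j\partial_jv+Bv\Big)\qquad\text{on }M.
\end{equation}

(b)
Choose $\chi\in\Cooc(M,\R)$ with $\chi=1$ on $K$.
Like all compactly supported smooth functions on a submanifold, $\chi A_j$, $\chi B$ and $\chi f$ extend smoothly to $\R\times\T^N$.
Take any extensions, symmetric ones for the $\chi A_j$, and let $v$ be the solution which Proposition~\ref{prop:torus} provides for these coefficients and this right-hand side.
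Then $u:=\pi v|_M$ vanishes on $\Sigma$, and \eqref{eq:restrict} gives $Pu=\pi f=f$ on $K$.
\end{proof}

\subsection{Well-posedness}\label{sec:wellposed}
Spaces of smooth sections carry the Fr\'echet topology of locally uniform convergence of all derivatives.
As usual, $\Cooc$ and $\Coosc$ are the locally convex inductive limits of the subspaces of sections supported in $K$ and in $J^+(K)\cup J^-(K)$ respectively, where $K$ runs through the compact sets.

\begin{thm}\label{thm:cauchy}
Let $P$ be a symmetric hyperbolic system over a globally hyperbolic manifold $M$ and let $\Sigma$ be a smooth spacelike Cauchy hypersurface.
For all $f\in\Coo(M,E)$ and $u_0\in\Coo(\Sigma,E)$ the Cauchy problem \eqref{eq:cauchy} has exactly one solution $u\in\Coo(M,E)$.
The map $(f,u_0)\mapsto u$ is continuous, and it restricts to a continuous map $\Cooc(M,E)\times\Cooc(\Sigma,E)\to\Coosc(M,E)$.
\end{thm}

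\begin{proof}
(a)
Uniqueness is part of Corollary~\ref{cor:speed}.
For existence, we subtract a smooth extension of $u_0$ to $M$ and may then assume $u_0=0$.
Exhaust $M$ by compact sets $K_i$, each in the interior of the next, and let $u_i$ be given by Proposition~\ref{prop:compact} for $K_i$.
Let $x_-\ll x_+$.
For all large $i$, the set $K_i$ contains the compact sets $J^-(x_+)\cap J^+(\Sigma)$ and $J^+(x_-)\cap J^-(\Sigma)$.
Lemma~\ref{lem:vanish} and its time reverse then show $u_{i+1}=u_i$ on $I^+(x_-)\cap I^-(x_+)$.
These open sets cover $M$.
So the sequence $(u_i)$ is locally eventually constant, and its limit is a smooth solution.

(b)
We now know that $u\mapsto(Pu,u|_\Sigma)$ is a continuous linear bijection of Fr\'echet spaces.
Its inverse is continuous by the open mapping theorem.
By Corollary~\ref{cor:speed}, the inverse sends data supported in a compact set $K$ to sections supported in $J^+(K)\cup J^-(K)$.
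The last assertion follows from the universal property of inductive limits.
\end{proof}

\subsection{Green's operators}
We adopt the terminology of \cite[Sec.~3]{B15}.

\begin{dfn}
Let $P:\Coo(M,E_1)\to\Coo(M,E_2)$ be a linear differential operator.
Linear maps $G_\pm:\Cooc(M,E_2)\to\Coo(M,E_1)$ are called \emph{advanced} ($+$) and \emph{retarded} ($-$) \emph{Green's operators} if
\[
G_\pm Pv=v,\qquad PG_\pm f=f,\qquad\supp G_\pm f\subset J^\pm(\supp f)
\]
for all compactly supported smooth $v$ and $f$.
If both $P$ and its formal dual $\Pt:\Coo(M,E_2^*)\to\Coo(M,E_1^*)$ have advanced and retarded Green's operators, then $P$ is \emph{Green hyperbolic}.
\end{dfn}

\begin{thm}\label{thm:green}
Every symmetric hyperbolic system $P$ over a globally hyperbolic manifold is Green hyperbolic.
\end{thm}

\begin{proof}
We deduce this from well-posedness as in \cite[Thm.~5.9]{B15}.
Given $f\in\Cooc(M,E)$, solve $Pu=f$ with zero data on a level of $t$ which lies below $\supp f$.
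Then $\supp u\subset J^+(\supp f)$ by Corollary~\ref{cor:speed}.
No other solution of $Pu=f$ has a support on which $t$ is bounded from below, because two such solutions vanish on a common level of $t$.
This characterization shows that $G_+f:=u$ is well defined and linear, also over $\mathbb{C}$ if $E$ is complex, and that $G_+Pv=v$ for $v\in\Cooc(M,E)$.
Time reversal gives $G_-$.

The formal adjoint $P^*$ with respect to the fiber metric has principal symbol $-\sigma$.
Hence $-P^*$ is symmetric hyperbolic, and $P^*$ has Green's operators.
The linear or antilinear isomorphism $E\to E^*$ induced by the metric intertwines $P^*$ with $\Pt$, so $\Pt$ has Green's operators too.
\end{proof}

\subsection{Extension to past-compact supports}
The last result applies to arbitrary differential operators and has an evident time-reversed version.
We write $\Coopc$ for the smooth sections with past-compact support.

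\begin{thm}[{\cite[Thm.~3.8]{B15}}]
Let $P:\Coo(M,E_1)\to\Coo(M,E_2)$ have an advanced Green's operator $G_+$.
Then $P:\Coopc(M,E_1)\to\Coopc(M,E_2)$ is bijective.
Its inverse $\overline G_+$ extends $G_+$ and satisfies $\supp\overline G_+f\subset J^+(\supp f)$.
\end{thm}

\begin{proof}
Fix a locally finite partition of unity $(\chi_i)$ with compact supports and put
\[
\overline G_+f:=\sum_iG_+(\chi_if).
\]
Only the finitely many $i$ for which $\supp\chi_i$ meets the compact set $\supp f\cap J^-(x)$ contribute on $I^-(x)$.
So the sum is locally finite and defines a linear extension of $G_+$ with $P\overline G_+f=f$ and $\supp\overline G_+f\subset J^+(\supp f)$.
This support is past compact: $t$ has a lower bound $s$ on $\supp f\cap J^-(x)$, so $J^+(\supp f)\cap J^-(x)$ lies in the compact set $\{t\ge s\}\cap J^-(x)$.

Given $u\in\Coopc(M,E_1)$ and $x\in M$, choose $\chi\in\Cooc(M,\R)$ equal to $1$ near $\supp u\cap J^-(x)$.
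The support of $(1-\chi)u$ misses $J^-(x)$, so both this section and its image under $\overline G_+P$ vanish at $x$.
Hence $(\overline G_+Pu)(x)=(G_+P(\chi u))(x)=(\chi u)(x)=u(x)$.
\end{proof}

Consequently, $P$ has an advanced Green's operator if and only if, for each past-compact set $S$, it acts bijectively on the sections supported in $J^+(S)$.
This condition passes to compositions, to direct sums, and from $P^2$ to $P$, which gives the corresponding closure properties in \cite[Sec.~3]{B15}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
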